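\documentclass{llncs}
\usepackage{amsmath,amssymb,mathpartir,stmaryrd}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lo}{{\leq\omega}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eff}{\ \&\ }

\begin{document}

\title{Types for Boundedness Properties of Infinite Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hofmann and Chen gave a finite, sound and complete type and effect system for first-order recursive programs and $\omega$-regular policies. We extend their theorem to every policy whose violations are accepted by an $\omega BS$-automaton. This covers the $\omega B$-regular and $\omega S$-regular policies, their Boolean combinations, and weak MSO with the unbounding quantifier. There are two ingredients: (a) a finite abstraction of languages that preserves the limit of Newton iteration, though not that of Kleene iteration; (b) a recursion rule that records the context of a call. We also show that the theorem fails if the automaton describes the permitted traces instead. One policy, accepted with one $B$-counter and one $S$-counter, has no sound and complete effective proof system.
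\end{abstract}

\section{Introduction}

Type and effect systems \cite{LG} describe what a program may do by annotating each of its parts with a summary. When the summaries range over a finite set, they can be inferred automatically. Hofmann and Chen \cite{HC,HC2} showed that finite summaries are enough for liveness. From a B\"uchi automaton describing a policy they compute a finite set of effects, such that a first-order recursive program is typable exactly when all its finite and infinite traces obey the policy.

A B\"uchi automaton can demand that a log be written again and again. It cannot demand that the delays between two log entries stay below some unspecified bound \cite{AH}, or that the pauses between retries tend to infinity. Boja\'nczyk and Colcombet \cite{BC} introduced $\omega BS$-automata for such properties. These automata have $B$-counters, which must stay bounded, and $S$-counters, whose values at resets must tend to infinity.

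Finite effects seem ill suited to these policies. A finite abstraction that evaluates recursion by Kleene iteration identifies $a^+$ with one of its finite subsets, and so loses the very information the policy asks for. Our main result (Theorem~\ref{thm-main}) is that a finite, sound and complete system nevertheless exists, and can be computed, for every policy whose \emph{complement} is accepted by an $\omega BS$-automaton. For a fixed policy, inference takes polynomial time. The central step is Lemma~\ref{lem-newton}: the abstraction of a recursively defined language is already attained by derivation trees of bounded Strahler number.

The class of $\omega BS$-regular languages is not closed under complement. One would therefore also like the theorem for policies \emph{accepted} by such automata, which is the literal generalisation of \cite{HC}. We determine when it holds. If the automaton has counters of only one kind, however many, the main result applies. With one counter of each kind, the set of compliant programs need not be recursively enumerable (Theorem~\ref{thm-neg}).

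\subsection{Related work}

The language, the use of effect variables, and the treatment of divergence by $(-)^\omega$ are from \cite{HC}. That work has been extended to higher-order programs \cite{HL}, to Featherweight Java \cite{ESX}, and to congruences derived from temporal formulas \cite{WC}. These extensions, like the type system of Kobayashi and Ong \cite{KO}, treat $\omega$-regular properties. We enlarge the class of policies and keep the first-order language, so our result is incomparable with the higher-order ones.

Several decision procedures go beyond regularity. Chatterjee and Fijalkow \cite{CF} solve pushdown games with $\omega B$ conditions. Colcombet and L\"oding \cite{CL} decide boundedness and domination for regular cost functions on finite trees, and hence on context-free languages. For the trees generated by recursion schemes, Parys \cite{P} treats the unbounding quantifier applied to formulas whose free variables are finite sets, and Barozzini et al.\ \cite{BCCP} treat $B$-automata under a safety assumption. The positive contribution here is an exact finite abstraction with a compositional type system, rather than decidability alone. We know of no earlier system of this kind for these policies, and no earlier proof of Theorem~\ref{thm-neg}.

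Our operation $\sharp$ is the stabilisation of Leung and Simon \cite{L,S94}, and Lemma~\ref{lem-star} is a version of the usual factorisation argument for it; see also \cite{C}. Newton iteration for programs and its description by derivation trees are due to Esparza, Kiefer and Luttenberger \cite{EKL}. Reps, Turetsky and Prabhu \cite{RTP} solve the linear steps by pairing left and right contexts, as we do. The negative result borrows three ideas: counters encoded by dimensions of vectors \cite{BPT}, asymptotic conditions read one range of magnitudes at a time \cite{BCC}, and simulations whose errors all go in one direction \cite{M}.

\subsection{Outline}

Section~\ref{sec-sem} recalls the language. Section~\ref{sec-inf} gives typing rules whose effects are arbitrary languages. Section~\ref{sec-bs} defines the finite abstraction, proves its preservation properties, and deduces soundness, completeness and the complexity of inference. Section~\ref{sec-neg} proves the negative result. The appendix contains examples and the more routine proofs.

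\section{Trace Semantics}\label{sec-sem}

Fix a finite alphabet $\Sigma$ of events and put $\Sigma^\lo=\Sigma^*\cup\Sigma^\omega$. Expressions are given by
\[ e\ ::=\ o(a)\mid f\mid e_1\,;e_2\mid e_1\,?\,e_2 , \]
where $a\in\Sigma$ and $f$ ranges over a finite set $\mathcal F$ of procedures. A program assigns a body $e_f$ to each $f\in\mathcal F$.

An \emph{execution} of $e$ rewrites a sequence of expressions, initially just $e$, always at its first member. It deletes $o(a)$ and outputs $a$. It replaces $f$ by $e_f$, replaces $e_1\,;e_2$ by the two members $e_1,e_2$, and replaces $e_1\,?\,e_2$ by either $e_1$ or $e_2$. We write $e\downarrow w$ if some execution reaches the empty sequence with output $w$. We write $e\uparrow w$ if some infinite execution has the finite or infinite output $w$. In both cases $w$ is a \emph{trace} of $e$. This is the small-step form of the semantics in \cite{HC}. A \emph{policy} is a subset of $\Sigma^\lo$, and $e$ \emph{complies} with it if it contains every trace of $e$.

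For $U\subseteq\Sigma^*$, the set $U^\omega$ consists of all products $u_1u_2\cdots$ with $u_i\in U$. It contains $U^*$ if $\epsilon\in U$, and no finite words otherwise. A \emph{context} is a pair of finite words. For sets $K,K'$ of contexts, let
\begin{align*}
K\circ K'&=\{(uu',v'v)\}, & K[U]&=\{uwv\},\\
U\cdot K&=\{(wu,v)\}, & K\cdot U&=\{(u,vw)\},
\end{align*}
where $(u,v)\in K$, $(u',v')\in K'$ and $w\in U$. The star $K^*$ is taken with respect to $\circ$, whose unit is $\{(\epsilon,\epsilon)\}$.

We also need the semantics of $e$ relative to assumptions. A \emph{valuation} $\eta$ assigns a language $\eta(g)\subseteq\Sigma^*$ to each $g$ in a set $D\subseteq\mathcal F$. A \emph{$D$-execution} treats a call to $g\in D$ as the output of the letter $g$. For a word $x$ over $\Sigma\cup D$, let $\eta(x)$ be the set of words obtained by replacing each occurrence of each $g\in D$, independently, by a word of $\eta(g)$. For $g\in D$ define
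\begin{align*}
T_\eta(e)&=\textstyle\bigcup\{\eta(x)\mid x\text{ is output by a terminating $D$-execution of }e\},\\
K^g_\eta(e)&=\textstyle\bigcup\{\eta(x)\times\eta(y)\mid xgy\text{ is output by such an execution}\},\\
A^g_\eta(e)&=\textstyle\bigcup\{\eta(x)\mid xg\text{ is a prefix of the output of a $D$-execution of }e\},\\
B_\eta(e)&=\textstyle\bigcup\{\eta(x)\mid x\text{ is output by an infinite $D$-execution of }e\}.
\end{align*}
For $D=\emptyset$, the first and last of these are the terminating and the nonterminating traces of $e$.

\section{Type and Effect System}\label{sec-inf}

An environment $\Delta$ is a valuation, written as a list of assumptions $g\eff U$. Each $g\in\dom\,\Delta$ has a variable $X_g$.

\begin{definition}[Effect]
An effect is a triple $(U,C,V)$ in which $U\subseteq\Sigma^*$, and $C$ and $V$ are formal sums
\[ C=\bigcup_g K_g\circ X_g,\qquad V=\bigcup_g A_g\cdot X_g\ \cup\ B \]
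with sets of contexts $K_g$, languages $A_g\subseteq\Sigma^*$ and $B\subseteq\Sigma^\lo$. The exact effect $\sem e_\eta$ has $U=T_\eta(e)$, $K_g=K^g_\eta(e)$, $A_g=A^g_\eta(e)$ and $B=B_\eta(e)$.
\end{definition}

Operations and inclusions on formal sums are understood coefficientwise, and $X_g$ alone has the unit as its coefficient. The typing rules are in Figure~\ref{fig-rules}. They differ from those of \cite{HC} by the component $C$ and by the side condition of the last rule, which replaces the usual $U'\subseteq U$. The difference becomes essential after abstraction (Example~\ref{ex-one}).

\begin{figure}[t]
\begin{mathpar}
\inferrule{ }{\Delta\vdash o(a)\eff(\{a\},\emptyset,\emptyset)}
\and
\inferrule{ }{\Delta,f\eff U\vdash f\eff(U,X_f,X_f)}
\and
\inferrule{\Delta\vdash e_1\eff(U_1,C_1,V_1)\\ \Delta\vdash e_2\eff(U_2,C_2,V_2)}
{\Delta\vdash e_1\,?\,e_2\eff(U_1\cup U_2,\ C_1\cup C_2,\ V_1\cup V_2)}
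\and
\inferrule{\Delta\vdash e_1\eff(U_1,C_1,V_1)\\ \Delta\vdash e_2\eff(U_2,C_2,V_2)}
{\Delta\vdash e_1\,;e_2\eff(U_1\cdot U_2,\ C_1\cdot U_2\cup U_1\cdot C_2,\ V_1\cup U_1\cdot V_2)}
\and
\inferrule{\Delta,f\eff U\vdash e_f\eff(U',\ K\circ X_f\cup C,\ A\cdot X_f\cup V)\\ K^*[U']\subseteq U}
{\Delta\vdash f\eff(U,\ K^*\circ C,\ A^*\cdot V\cup A^\omega)}
\end{mathpar}
\caption{The typing rules. In the last rule, $f\notin\dom\,\Delta$ and $X_f$ does not occur in $C$ or $V$.}
\label{fig-rules}
\end{figure}

\begin{theorem}[Exactness]\label{thm-exact}
\begin{itemize}
\item[(a)] The first four rules take exact effects to exact effects.
\item[(b)] Let $f\notin\dom\,\eta$ and $U=T_\eta(f)$, and write $\sem{e_f}_{\eta[f\mapsto U]}=(U',K\circ X_f\cup C,A\cdot X_f\cup V)$. Then $K^*[U']\subseteq U$ and $\sem f_\eta=(U,K^*\circ C,A^*\cdot V\cup A^\omega)$.
\item[(c)] The judgement $\eta\vdash e\eff\sem e_\eta$ is derivable for all $\eta$ and $e$.
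\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{app-proofs}.

We shall approximate recursion as follows. A \emph{system} is a finite family $(P_f)_{f\in G}$ of arbitrary languages $P_f\subseteq(\Sigma\cup G)^*$. A \emph{derivation tree} is a finite ordered tree of letter leaves and procedure nodes, in which the children of an $f$-node spell a word of $P_f$. Let $L_f$ be the set of yields of the trees with root $f$.

No tree has \emph{rank} at most $0$. A tree has rank at most $k+1$ if there is a path of procedure nodes, starting at the root, such that every procedure subtree hanging off the path has rank at most $k$. This is a form of the Strahler number. Induction on $m\geq1$ gives the following fact.
\begin{quote}
$(\dagger)$ If all procedure subtrees hanging off a union of $m$ such paths have rank at most $k$, then the tree has rank at most $k+m$.
\end{quote}

Let $N_f^k\subseteq L_f$ consist of the yields of the trees of rank at most $k$. These are the \emph{Newton iterates} \cite{EKL}, and their union is $L_f$. For a family $Z$ of languages, let $\Phi_f(Z)$ be the result of substituting $Z$ in $P_f$. Let $J(Z)_{fg}$ be the set of contexts obtained by selecting an occurrence of $g$ in a word of $P_f$ and substituting $Z$ on both sides of it. Reading a tree along its path gives
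\begin{equation}\label{eq-newton}
N^0_f=\emptyset,\qquad N_f^{k+1}=\bigcup_{g\in G}\big(J(N^k)^*\big)_{fg}\big[\Phi_g(N^k)\big],
\end{equation}
where the star is that of matrices over $\cup$ and $\circ$.

In part (b) of the theorem, $T_\eta(f)$ is the language $L_f$ of a system with $G=\{f\}$. To obtain $P_f$, take the outputs of the terminating $(\dom\,\eta\cup\{f\})$-executions of $e_f$ and substitute $\eta$, leaving $f$ in place. For this system,
\begin{equation}\label{eq-single}
\Phi_f(Z)=T_{\eta[f\mapsto Z]}(e_f),\qquad J(Z)_{ff}=K^f_{\eta[f\mapsto Z]}(e_f).
\end{equation}

\section{The $BS$ Type and Effect System}\label{sec-bs}

\subsection{Extended $\omega BS$-Automata}

We use the automata of \cite{BC}, with final states added for finite words.

\begin{definition}
An extended $\omega BS$-automaton $\A$ has a finite set $Q$ of states, an initial state $q_0$, final states $F\subseteq Q$, and a finite set $\Gamma$ of counters, divided into $B$-counters and $S$-counters. A transition reads a letter, changes the state, and increments, resets or ignores each counter.

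The resets of a counter cut a run into \emph{blocks} for that counter. The \emph{size} of a block is its number of increments of the counter. A finite run is accepting if it ends in $F$. An infinite run is accepting if it resets every counter infinitely often, the block sizes of each $B$-counter are bounded, and those of each $S$-counter tend to infinity. The language $L(\A)\subseteq\Sigma^\lo$ consists of the words with an accepting run from $q_0$.
\end{definition}

A policy is \emph{co-$BS$} if it has the form $\Sigma^\lo\setminus L(\A)$. A language of infinite words is \emph{$\omega B$-regular} if it is accepted using only $B$-counters, and \emph{$\omega S$-regular} if it is accepted using only $S$-counters.

\begin{lemma}\label{lem-classes}
Let $R\subseteq\Sigma^*$ be regular. Let $L\subseteq\Sigma^\omega$ be a Boolean combination of $\omega B$-regular and $\omega S$-regular languages, or be definable in weak MSO with the unbounding quantifier. Then $R\cup L$ is effectively co-$BS$.
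\end{lemma}
\begin{proof}
By \cite{BC}, the complement of an $\omega B$-regular language is $\omega S$-regular and conversely, and $\omega BS$-regular languages are closed under union and intersection. All these constructions are effective, so they give an automaton for the complement of a Boolean combination. By \cite{B}, a formula of the logic translates into a deterministic max-automaton, and from there into a Boolean combination of $\omega S$-regular languages. Finally, add a component accepting $\Sigma^*\setminus R$ and no infinite word. \qed
\end{proof}

In particular, all policies of \cite{HC} are co-$BS$. For the rest of this section, $\A$ accepts the violations of the policy. We assume that some $B$-counter is reset by every transition; adding such a counter does not change $L(\A)$.

\subsection{The $BS$ Abstraction}

In a finite run, the first and last blocks of a counter are \emph{outer}, and the others are \emph{inner}. A counter that is never reset has a single outer block. A run is \emph{$b$-bounded} if all its $B$-blocks, that is, blocks of $B$-counters, have size at most $b$.

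\begin{definition}[Profile]
A profile consists of a source state, a target state, a set of reset counters, and a mark $0$, $1$ or $\infty$ for each outer block. The mark $\infty$ is allowed only for $S$-blocks. A finite run $\rho$ satisfies $\pi$ at level $s\geq1$, written $\rho\models_s\pi$, if
\begin{itemize}
\item $\rho$ has the given source and target and resets exactly the given counters;
\item outer blocks marked $0$, $1$, $\infty$ have size $0$, at least $1$, at least $s$, respectively;
\item every inner $S$-block has size at least $s$.
\end{itemize}
\end{definition}

Satisfaction at one level implies satisfaction at all lower levels. Write $\pi\leq\pi'$ if $\pi$ results from $\pi'$ by lowering some marks $\infty$ to $1$. Let $\pr_s(\rho)$ be the profile that meets the first two conditions for $\rho$ and marks $\infty$ all outer $S$-blocks of size at least $s$. Thus $\rho\models_s\pr_s(\rho)$ whenever the inner $S$-blocks of $\rho$ have size at least $s$.

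We also use the profiles of the automaton obtained by erasing all counters. These are just pairs of states, and we call them \emph{plain}; the former profiles are \emph{counted}. The two kinds are never multiplied with one another. The arguments about finite words below apply to each kind separately.

Let $\cM_*$ be the powerset of the set of profiles. Let $\cM_\square$ be the powerset of the set of pairs of profiles of the same kind, and let $\cM_\lo$ be the powerset of $Q$. The abstraction functions are
\begin{align*}
\alpha_*(U)&=\{\pi\mid \exists b\,\forall s:\text{ some $b$-bounded run on a word of $U$ satisfies $\pi$ at level }s\},\\
\alpha_\lo(V)&=\{q\mid\text{some word of $V$ has an accepting run from }q\}.
\end{align*}
We define $\alpha_\square(K)$ like $\alpha_*$, with a pair of runs on the two components of one context of $K$ satisfying a pair of profiles. We omit subscripts when they are clear. The functions are monotone, and the values of $\alpha_*$ and $\alpha_\square$ are downward closed. Since there are finitely many profiles, we have:
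\begin{quote}
$(\ddagger)$ For all $U$ and $b$ there is a level $\theta$ such that every profile satisfied at level $\theta$ by a $b$-bounded run on a word of $U$ belongs to $\alpha(U)$.
\end{quote}
The same holds for contexts.

The \emph{product} $\pi_1\cdots\pi_n$ glues outer blocks as in a concatenation of runs, and marks each glued block with the maximum of its parts. It is defined if consecutive endpoints agree and every glued $S$-block that becomes inner has the mark $\infty$. Blocks that become inner are then forgotten. The product is associative, and raising the factors keeps it defined and can only raise it. Its units $1_q$ are the profiles of the empty runs.

A profile $\pi$ is \emph{iterable} if $\pi\pi$ is defined and each $B$-counter that is not reset has the mark $0$. In that case $\pi^\sharp$ is obtained by raising $1$ to $\infty$ on every $S$-counter that is not reset. A pair of profiles is iterable if both components are, and $\sharp$ then acts on both.

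The operations $\cU\cdot\cU'$, $\cK\circ\cK'$, $\cK[\cU]$, $\cU\cdot\cK$ and $\cK\cdot\cU$ are given by the same formulas as for words, keeping the defined products and closing downwards. The star $\cU^*$ is the least downward closed set that contains $\cU$ and the units and is closed under products and $\sharp$. The star $\cK^*$ is defined in the same way, with product $\circ$ and units $(1_p,1_q)$. For $\cV\subseteq Q$, put
\begin{align*}
\cU\cdot\cV&=\{p\mid (p,q)\in\cU\text{ for some plain $(p,q)$ with }q\in\cV\},\\
\cU^\omega&=\cU^*\cdot(\mathit{Loop}\cup\mathit{Fin}).
\end{align*}
Here $q\in\mathit{Loop}$ if $\cU^*$ contains a counted profile $\pi$ from $q$ to $q$ that resets every counter and for which $\pi\pi$ is defined. The set $\mathit{Fin}$ is $F$ if $\cU$ contains a counted profile that resets no counter, and is empty otherwise. All these operations are monotone and computable.

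\begin{theorem}\label{thm-pres}
The identities in Table~\ref{tab} hold for arbitrary languages, sets of contexts and systems.
\end{theorem}

\begin{table}[t]
\[
\begin{array}{l@{\qquad}l}
\alpha(\emptyset)=\emptyset & \alpha(Y\cup Y')=\alpha(Y)\cup\alpha(Y')\\
\alpha(U\cdot U')=\alpha(U)\cdot\alpha(U') & \alpha(K\circ K')=\alpha(K)\circ\alpha(K')\\
\alpha(U\cdot K)=\alpha(U)\cdot\alpha(K) & \alpha(K\cdot U)=\alpha(K)\cdot\alpha(U)\\
\alpha(K[U])=\alpha(K)[\alpha(U)] & \alpha_\lo(U\cdot V)=\alpha_*(U)\cdot\alpha_\lo(V)\\
\alpha(U^*)=\alpha(U)^* & \alpha(K^*)=\alpha(K)^*\\
\alpha_\lo(U^\omega)=\alpha_*(U)^\omega & \alpha_*(L_f)=\bigcup_k\alpha_*(N^k_f)
\end{array}
\]
\caption{Properties of the $BS$ abstraction. The union law holds in all three domains.}
\label{tab}
\end{table}

The first four lines are proved in Appendix~\ref{app-proofs}. The others are the following three lemmas. The last identity needs proof because $\alpha_*$, unlike the B\"uchi abstraction, does not preserve infinite unions.

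For a fixed $b$, the \emph{signature} of a $b$-bounded run records its endpoints, the counters it resets, the sizes of its outer $B$-blocks, and which outer $S$-blocks have size $0$. The signatures of two runs determine whether their concatenation is a $b$-bounded run and, if so, its signature. With a zero added for failure, signatures therefore form a finite semigroup.

We use Simon's factorisation theorem \cite{S90}. For every finite semigroup there is $H$ such that each nonempty sequence of elements is the sequence of leaves of a tree of height at most $H$ with the following property: each inner node carries the product of its children, and has either two children or children that all carry the same idempotent.

\begin{lemma}\label{lem-star}
$\alpha(U^*)=\alpha(U)^*$ and $\alpha(K^*)=\alpha(K)^*$.
\end{lemma}
\begin{proof}
We give the proof for $U$. For $K$, read runs, profiles and signatures as pairs, with second components multiplied in the opposite order; a block is then a block of either component.

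The set $\alpha(U^*)$ is downward closed, contains $\alpha(U)$ and the units, and is closed under products. If $\pi$ is iterable and a $b$-bounded run $\rho$ satisfies it at level $s$, then $\rho^s$ is $2b$-bounded and satisfies $\pi^\sharp$ at level $s$. This proves $\supseteq$.

Conversely, let $\pi\in\alpha(U^*)$ with bound $b$. Take $\theta$ from $(\ddagger)$ for $U$ and $b$, and take $H$ from Simon's theorem for the signatures. Let $m\geq2$ be at least the number of profiles, and put $\theta_h=\theta m^h$. Choose a $b$-bounded run $\rho\models_{\theta_H}\pi$ on a product of words of $U$. If the product has no factors, then $\pi$ is a unit. Otherwise cut $\rho$ along the factors and take a factorisation tree. We show that
\[ \pr_{\theta_h}(\sigma)\in\alpha(U)^*\quad\text{for the run $\sigma$ below any node of height at most $h\leq H$.} \]
This suffices, because $\pi\leq\pr_{\theta_H}(\rho)$.

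For leaves the claim follows from $(\ddagger)$. At an inner node write $\sigma=\sigma_1\cdots\sigma_k$, and put $\pi_i=\pr_{\theta_{h-1}}(\sigma_i)$. By induction, $\pi_i\in\alpha(U)^*$. Either $k=2$ or all $\sigma_i$ reset the same counters. Hence each newly formed inner $S$-block is made of two consecutive parts. Its size is at least $\theta_H\geq2\theta_{h-1}$, so one part is marked $\infty$. Thus $\pi_1\cdots\pi_k$ is defined.

If $k\leq m$, an outer block of $\sigma$ of size at least $\theta_h$ has a part of size at least $\theta_{h-1}$. The product is then above $\pr_{\theta_h}(\sigma)$.

If $k>m$, the $\sigma_i$ have a common idempotent signature. In particular, they do not increment any $B$-counter that they do not reset. Choose $i<j$ with $\pi_i=\pi_j$, and put $\kappa=\pi_i\cdots\pi_{j-1}$. Since $\pi_{j-1}\pi_i=\pi_{j-1}\pi_j$ is defined, $\kappa$ is iterable. Replace $\kappa$ by $\kappa^\sharp$ in the product. The result marks $\infty$ every $S$-counter that $\sigma$ increments and does not reset. The outer blocks of the reset counters are outer blocks of $\sigma_1$ or $\sigma_k$. So the result is again above $\pr_{\theta_h}(\sigma)$. \qed
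\end{proof}

\begin{lemma}\label{lem-omega}
$\alpha_\lo(U^\omega)=\alpha_*(U)^\omega$.
\end{lemma}
\begin{proof}
Only empty runs reset no counter. Hence $\mathit{Fin}$ is $F$ if $\epsilon\in U$ and is empty otherwise, which accounts for the finite words of $U^\omega$. For infinite words we use $\alpha(U)^*=\alpha(U^*)$.

Let $\pi$ witness $q\in\mathit{Loop}$, and choose $b$-bounded runs $\rho_s\models_s\pi$ on words of $U^*$. Then $\rho_1\rho_2\cdots$ is $2b$-bounded and resets every counter infinitely often. The $S$-blocks inside $\rho_s$, and those across the boundary of $\rho_s$ and $\rho_{s+1}$, have size at least $s$. So the run is accepting, and it remains so after any finite run to $q$ is prefixed.

Conversely, consider an accepting run on an infinite word $u_1u_2\cdots$ with $u_i\in U$. Select infinitely many boundaries between the $u_i$, all with the same state $q$, such that every counter is reset between any two of them. For each $S$-counter, a boundary splits a block into a left and a right part. After thinning the selection, either all left parts or all right parts are at least half of their blocks, and the sizes of these parts tend to infinity.

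For each $s$, a sufficiently late run $\sigma$ between consecutive selected boundaries therefore satisfies $\pi=\pr_s(\sigma)$ at level $s$, and $\pi\pi$ is defined. One profile $\pi$ arises for infinitely many $s$. It belongs to $\alpha(U^*)$, so $q\in\mathit{Loop}$. The part of the run before the first selected boundary supplies the required plain profile. \qed
\end{proof}

\begin{lemma}\label{lem-newton}
For every system, $\alpha(L_f)=\bigcup_k\alpha(N_f^k)$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is monotonicity, and $\subseteq$ is immediate for plain profiles. For counted profiles, fix $b$. In this proof a \emph{tree} is a derivation tree together with a $b$-bounded run on its yield. A \emph{kind} is a triple of a procedure, a signature and a profile. A tree \emph{realises} a kind at level $s$ if it has that root and signature and its run satisfies the profile at level $s$.

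Let $I_k$ be the set of kinds that are realised at every level by trees of rank at most $k$. There are finitely many kinds, so the increasing sequence $(I_k)$ has a constant value $I$ from some $k_0$ on. Put $k_1=k_0+2|\Gamma|$. As in $(\ddagger)$, there is $n\geq1$ such that every kind realised at level $n$ by a tree of rank at most $k_1$ belongs to $I_{k_1}=I$. Put $\theta=2^n$, and call a tree \emph{good} if all inner $S$-blocks of its run have size at least $n\theta$.

We claim that if a good tree has root $f$ and run $\rho$, then the kind formed by $f$, the signature of $\rho$ and $\pr_\theta(\rho)$ belongs to $I$. We argue by induction on the size of the tree.

Consider an outer $S$-block of $\rho$ of size at least $\theta$, and colour the leaves at which its increments occur. Walk from the root to a leaf, always entering a child with the most coloured leaves. At a node with $d$ children containing coloured leaves, their number drops by a factor of at most $d\leq2^{d-1}$. It drops from at least $2^n$ to $1$ overall. Hence at least $n$ subtrees hanging off this walk contain coloured leaves.

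Do this for each such block, and keep the procedure nodes on the walks. If there is no such block, keep only the root. We have kept a union of at most $2|\Gamma|$ paths. Call the subtrees and letters hanging off it \emph{pieces}. Each outer $S$-block of size at least $\theta$ has increments in at least $n$ pieces.

Every procedure piece is a smaller good tree. By induction and $I=I_{k_0}$, we can replace a piece with run $\sigma$ by a tree of rank at most $k_0$ that has the same root and signature and satisfies $\pr_\theta(\sigma)$ at level $n$. By $(\dagger)$, the resulting tree has rank at most $k_1$. Its run $\rho'$ is $b$-bounded and has the signature of $\rho$.

The inner $S$-blocks of the new pieces have size at least $n$. Every other $S$-block of $\rho'$ is glued from outer blocks of pieces in the same way as a corresponding block of $\rho$. In the passage from $\rho$ to $\rho'$, parts of positive size keep positive size, and parts of size at least $\theta$ get size at least $n$. Now an outer block of $\rho$ of size at least $\theta$ has $n$ parts of positive size. A glued inner block of $\rho$ has size at least $n\theta$, so it has either a part of size at least $\theta$ or $n$ parts of positive size. In each case the corresponding block of $\rho'$ has size at least $n$. Thus $\rho'\models_n\pr_\theta(\rho)$, and the claim follows from the choice of $n$.

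Finally, let $\pi\in\alpha(L_f)$ with bound $b$. A witness $\rho$ at level $n\theta$ comes from a good tree, and $\pi\leq\pr_\theta(\rho)$. By the claim, $\pi\in\alpha(N_f^{k_0})$. \qed
\end{proof}

We can now define the finite type system. A \emph{$BS$ effect} is an effect with coefficients in $\cM_*$, $\cM_\square$ and $\cM_\lo$. The judgement $\Delta\vdash_\A e\eff E$ is given by Figure~\ref{fig-rules}, with the abstract operations in place of the concrete ones. The constants $\{a\}$, $\{\epsilon\}$ and $\{(\epsilon,\epsilon)\}$ are replaced by their abstractions, which can be read off $\A$. We apply $\alpha$ to effects and valuations componentwise.

\begin{theorem}[Soundness]\label{thm-sound}
Suppose that $\Delta\vdash_\A e\eff E$, that $\dom\,\eta=\dom\,\Delta$, and that $\alpha(\eta(g))\subseteq\Delta(g)$ for all $g$. Then $\alpha(\sem e_\eta)\subseteq E$.
\end{theorem}
\begin{proof}
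We use induction on the derivation, for all $\eta$ at once. The first four rules follow from Theorems~\ref{thm-exact}(a) and~\ref{thm-pres} and monotonicity.

For the last rule, write $\cU,\cU',\cK$ for the abstract values of $U,U',K$. Let $N^k$ be the Newton iterates of the system in \eqref{eq-single}. We show that $\alpha(N^k)\subseteq\cU$ for all $k$. This is clear for $k=0$. If it holds for $k$, the induction hypothesis for the premise applies to $\eta[f\mapsto N^k]$. It gives $\alpha(\Phi_f(N^k))\subseteq\cU'$ and $\alpha(J(N^k)_{ff})\subseteq\cK$. By \eqref{eq-newton} and the side condition,
\[ \alpha(N^{k+1})\subseteq\cK^*[\cU']\subseteq\cU . \]
Lemma~\ref{lem-newton} now gives $\alpha(T_\eta(f))\subseteq\cU$. So the induction hypothesis also applies to $\eta[f\mapsto T_\eta(f)]$, and Theorems~\ref{thm-exact}(b) and~\ref{thm-pres} give the conclusion. \qed
\end{proof}

Call a closed $BS$ effect $(\cU,\emptyset,\cV)$ \emph{admissible} if $q_0\notin\cU\cdot F\cup\cV$.

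\begin{theorem}[Completeness]\label{thm-main}
Every expression $e$ has the least closed $BS$ effect $\alpha(\sem e_\emptyset)$. It complies with the policy $\Sigma^\lo\setminus L(\A)$ if and only if $\vdash_\A e\eff E$ is derivable for some admissible $E$.
\end{theorem}
\begin{proof}
Apply $\alpha$ to the derivation of Theorem~\ref{thm-exact}(c). By Theorem~\ref{thm-pres} and monotonicity, the result is a derivation of $\vdash_\A e\eff\alpha(\sem e_\emptyset)$. This effect is least by Theorem~\ref{thm-sound}. By the definition of $\alpha$, it is admissible exactly when $\A$ accepts no trace of $e$. Finally, any effect below an admissible one is admissible. \qed
\end{proof}

\subsection{Type inference and complexity}

The number $p$ of profiles is at most $|Q|^2(1+12^{|\Gamma|})$, and each abstract operation takes time polynomial in $p$. The least effects can be computed without building the nested derivations.

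Name all subexpressions, so that there are $n$ procedures with bodies of constant size, where $n$ is linear in the program size. The terminating traces are the languages $L_f$ of the evident system. Kleene's algorithm expresses the matrix star in \eqref{eq-newton} by $O(n^3)$ unions, products and stars. By Theorem~\ref{thm-pres}, it therefore computes the family $\alpha(N^{k+1})$ from $\alpha(N^k)$. This sequence of families is increasing, and each term determines the next, so it is constant after at most $np$ steps. By Lemma~\ref{lem-newton}, its limit is $(\alpha(L_f))_f$.

Next let $\eta(g)=L_g$ for all procedures $g$, and let $A$ be the matrix with entries $A_{fg}=A^g_\eta(e_f)$. An infinite execution has an infinite chain of calls that never return, and some procedure occurs infinitely often in this chain. The nonterminating traces of $f$ are therefore
\[ \bigcup_g (A^*)_{fg}\cdot\big((AA^*)_{gg}\big)^\omega , \]
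which can again be evaluated in the abstract domains. We have shown:

\begin{proposition}
Least effects, and hence compliance, can be computed in time polynomial in the sizes of the program and of $\A$ and in $2^{|\Gamma|}$.
\end{proposition}

If the policy is given as in Lemma~\ref{lem-classes}, the cost of constructing $\A$ must be added. It is paid once per policy.

\section{Policies Accepted by $\omega BS$-Automata}\label{sec-neg}

We now let the automaton describe the permitted traces.

\begin{theorem}\label{thm-neg}
There is an extended $\omega BS$-automaton $\mathfrak B$ with one $B$-counter and one $S$-counter such that the set of programs whose main procedure complies with $L(\mathfrak B)$ is not recursively enumerable.
\end{theorem}

Together with Lemma~\ref{lem-classes} and Theorem~\ref{thm-main}, this settles every choice of counters.

\begin{corollary}
Consider the policies accepted by automata with at most $k$ $B$-counters and at most $l$ $S$-counters. If $k=0$ or $l=0$, each of them has a finite, sound and complete type and effect system. Otherwise, one of them has no sound and complete proof system with a recursively enumerable set of theorems.
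\end{corollary}

From a two-counter machine $M$ we shall construct a program that has a violating trace exactly when $M$ halts from zero. Non-halting is not recursively enumerable \cite{Min}, so this proves the theorem. The idea is to represent each unit of a counter by a number. The policy can compare numbers only roughly, but a branching recursion offers new numbers of all magnitudes. Along a suitable branch, the units stay distinguishable and cannot be lost.

\subsection{Transfer machines}

A \emph{transfer machine} has finitely many states, counters $1,\dots,4$, and instructions $(p,i,j,Z,p')$ with $i\neq j$. In state $p$, such an instruction moves one unit from counter $i$, which must be positive, to counter $j$, and enters $p'$. It is allowed only if all counters in the set $Z$ are zero afterwards.

\begin{lemma}\label{lem-transfer}
From $M$ one can compute a transfer machine with a state $\iota$ such that the following hold. If $M$ halts, some configuration $(\iota;0,0,t,0)$ with $t\geq1$ lies on a cycle of configurations. If $M$ does not halt, there is no cycle at all.
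\end{lemma}
\begin{proof}
Let $\iota$ be the initial state of $M$ and $h\neq\iota$ its halting state. For $c\in\{1,2\}$, simulate an increment by $(p,3,c,\emptyset,p')$, a decrement by $(p,c,4,\emptyset,p')$, and a successful zero test by $(p,3,4,\{c\},p')$. For $i\in\{1,2,4\}$, add $(h,i,3,\emptyset,h)$ and $(h,i,3,\{1,2,4\},\iota)$.

If $M$ halts in $t$ steps, then $(\iota;0,0,t,0)$ lies on a cycle. Conversely, with $x_i$ the value of counter $i$, the quantity $x_1+x_2+2x_4$ increases at simulation steps and decreases at the other steps. A cycle thus contains steps of both sorts. It therefore restarts at $\iota$ with $x_1=x_2=0$ and then simulates $M$ up to $h$. \qed
\end{proof}

We add a counter $0$, states $\mathit{start}$ and $\mathit{stop}$, and the two instructions
\[ (\mathit{start},3,0,\emptyset,\iota)\qquad\text{and}\qquad(\iota,3,4,\{0\},\mathit{stop}). \]
No instruction moves a unit out of counter $0$.

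\subsection{The policy}

The events are $a$, the \emph{labels} $0,\dots,4$, and the symbols $\#,\langle,/,\rangle,\$$. An \emph{entry} is a word $a^n\ell$, with \emph{value} $n\geq0$ and label $\ell$. A \emph{vector} is a finite sequence of entries, and $\bar v$ is $v$ with its entries in reverse order. A \emph{list} is a factor $\langle v/r_1/\cdots/r_m\rangle$, where $m\geq0$ and the \emph{header} $v$ and the \emph{records} $r_i$ are vectors. We write $(b,s)$ for the open interval.

The policy contains all words with finitely many $\#$, and all infinite words that have one of the following properties.
\begin{itemize}
\item[(P1)] The number of entries in headers and records is unbounded.
\item[(P2)] There is $b$ such that, for all $s>b$, infinitely many lists have no record whose first entry has its value in $(b,s)$.
\item[(P3)] There are $\ell$ and $b$ such that, for all $s>b$, infinitely many lists have a header $v$ and a record $r$ as follows: no value of $vr$ lies in $(b,s)$, and $vr$ has an odd number of $\ell$-entries of value at least $s$.
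\end{itemize}

One counter of each kind suffices. For (P2) and (P3), the automaton selects infinitely many lists, and for (P3) a record in each. It guesses whether each relevant entry is small or large. It counts the value on the $B$-counter or the $S$-counter accordingly, and then resets that counter. The parity is kept in the state. Between selected lists, it counts an arbitrary stretch of input on the $S$-counter and resets both counters.

An accepting run clearly establishes the property. Conversely, given $b$, select the $j$th list for $s=b+j$, leaving a stretch of at least $j$ letters before it. For (P1), the $S$-counter counts the entries of selected headers and records. For infinite words with finitely many $\#$, the automaton guesses that no further $\#$ occurs and counts only arbitrary stretches. A separate component accepts the finite words. Let $\mathfrak B$ be the union of these automata, sharing the two counters.

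A word violates the policy exactly when it has infinitely many $\#$ and satisfies all of the following.
\begin{itemize}
\item[(N1)] For some $d\geq1$, all headers and records have at most $d$ entries.
\item[(N2)] For every $b$ there is $s>b$ such that all but finitely many lists have a record whose first entry has its value in $(b,s)$.
\item[(N3)] For every $b$ there is $s>b$ such that the following holds in \emph{every} list, for its header $v$ and each record $r$. If no value of $vr$ lies in $(b,s)$, then for each $\ell$ the number of $\ell$-entries of $vr$ of value at least $s$ is even.
\end{itemize}
The requirements on $(b,s)$ in (N2) and (N3) remain true when $s$ increases. This is why (N3) can use one $s$ for all labels. It also removes the finitely many exceptional lists that the negation of (P3) allows: take $s$ above all their values.

\subsection{The reduction}

We write a letter for its output command and juxtaposition for sequencing. Below, $\ell$ ranges over labels, $\tau=(p,i,j,Z,p')$ ranges over instructions, and $\bigvee$ denotes an iterated choice. The program is
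\begin{align*}
\mathit{main}&=\#\ \langle\ I\ \mathit{main} &
I&=G_{\mathit{start}}\ ?\ \textstyle\bigvee_\ell E_\ell\,I\\
E_\ell&=\ell\ ?\ a\,E_\ell &
G_{\mathit{stop}}&=\$\\
G_p&=\textstyle\bigvee_{\tau\text{ from }p}R_\tau\quad(p\neq\mathit{stop}) &
R_\tau&={\rangle}\ ?\ /\,E_j\,E_i\,C_\tau\,G_{p'}\\
C_\tau&=R_\tau\,\langle\ ?\ \textstyle\bigvee_{\ell\notin Z}C_\tau^\ell\,\ell &
C_\tau^\ell&=\ell\,C_\tau\ ?\ a\,C_\tau^\ell\,a .
\end{align*}
Unfolding $C_\tau$ produces $v\,R_\tau\,\langle\,\bar v$, for any vector $v$ without labels from $Z$. Hence, if $G_p$ chooses $\tau$, a terminating unfolding of $\langle\,v\,G_p$ passes through a form
\begin{equation}\label{eq-node}
\langle\,v\,/\,x_1y_1v_1\,/\cdots/\,x_my_mv_m\,\rangle\ \ \langle\,\bar v_m\,G_{p'}\ \cdots\ \langle\,\bar v_1\,G_{p'} .
\end{equation}
Here the $x_k$ are arbitrary $j$-entries, the $y_k$ are arbitrary $i$-entries, and the $v_k$ are arbitrary vectors without labels from $Z$.

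We regard \eqref{eq-node} as a tree node with state $p$ and instruction $\tau$. It has one child for each record, and the $k$th child has header $\bar v_k$. Nodes with state $\mathit{stop}$ have no list and no children. The traces of $\mathit{main}$ with infinitely many $\#$ are exactly the words $\#w_1\#w_2\cdots$ in which each $w_N$ encodes a finite tree of this form. The root has state $\mathit{start}$ and an arbitrary header.

\begin{lemma}
If $M$ halts, then $\mathit{main}$ has a trace outside $L(\mathfrak B)$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma~\ref{lem-transfer}. We construct $w_N$, letting the number of $\ell$-entries of a header represent counter $\ell$. The root header has $t+1$ entries with label $3$. After the start instruction, every branch follows the cycle through $(\iota;0,0,t,0)$.

Every list has $N$ records, and $x_k$ has value $k$. The entry $y_k$ is a copy of an $i$-entry of the header. The vector $v_k$ is the header with $y_k$ removed and $x_k$ added. In addition, if the header has a $0$-entry, its value is lowered by one in $v_k$; if that value is already zero, the entry is dropped. Once the $0$-entry has disappeared, the branch takes the stop instruction on its next visit to $(\iota;0,0,t,0)$. The tree is therefore finite.

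Condition (N1) holds with $d=t+3$, and (N2) holds with $s=b+2$. In a header and one of its records together, the entries of each label fall into pairs whose values differ by at most one, except possibly for a single entry of value zero. So (N3) also holds with $s=b+2$. \qed
\end{proof}

\begin{lemma}
If $\mathit{main}$ has a trace outside $L(\mathfrak B)$, then $M$ halts.
\end{lemma}
\begin{proof}
Let $\#w_1\#w_2\cdots$ satisfy (N1)--(N3). Let $T$ exceed $(d+1)^5$ times the number of states, and put $W=2dT$. Choose $b_0<b_1<\cdots$ such that every interval $(b_r,b_{r+1})$ meets the requirements of both (N2) and (N3). Call these intervals \emph{rows}.

A \emph{zone} is an interval $(b_r,b_{r+2W+3})$. It has a middle row, with $W+1$ rows on either side. Fix $W+1$ disjoint zones. By (N2) there is $N$ such that every list of $w_N$ has, for each of these zones, a record whose first entry has its value in the middle row.

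We walk down from the root of $w_N$ for $T$ steps, or until we reach the state $\mathit{stop}$. On the way we place labelled tokens on zones. At a node with instruction $(p,i,j,Z,p')$, we do the following.
\begin{enumerate}
\item Choose a zone containing no value from the current header or from the headers and records used earlier. There are at most $W$ such values, so this is possible.
\item Choose a record $xyv'$ such that the value of $x$ lies in the middle row of this zone. Place a token with label $j$ on the zone.
\item If the value of $y$ lies in a zone holding a token with label $i$, remove that token.
\item Pass to the child of the chosen record.
\end{enumerate}
No zone is chosen twice, since a chosen zone contains the value of its entry $x$.

We claim that after each step, if a zone $Y$ holds a token with label $\ell$, then $v'$ has an $\ell$-entry with value in $Y$. The headers and records used by the whole walk have at most $W$ values. So $Y$ has a row $(b,s)$ below its middle row and a row $(b',s')$ above it that contain none of them. Apply (N3) to these two rows and subtract. At every step, the header and the chosen record together have an even number of $\ell$-entries with value in $[s,s')\subseteq Y$.

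When the token is placed, the header has no such entry, $x$ is one, and $y$ is not, because $i\neq j$. So $v'$ has an odd number of them. At each later step that the token survives, the value of $x$ is outside $Y$, and $y$ is not an $\ell$-entry with value in $Y$. The odd parity therefore passes from the header to $v'$. This proves the claim.

Since the zones are disjoint, there are never more than $d$ tokens. Moreover, after an instruction with test set $Z$, no token has a label in $Z$. The first step places a token with label $0$, and no step removes it. So the walk never uses the stop instruction, and it lasts $T$ steps.

By the choice of $T$, there are two steps after which the state and the numbers of tokens of each label agree. Every step adds one token and removes at most one. Hence every step between these two moments does remove a token. These steps are then legal moves of the transfer machine on the token counts, and they form a cycle. By Lemma~\ref{lem-transfer}, $M$ halts. \qed
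\end{proof}

The automaton $\mathfrak B$ does not depend on $M$, so Theorem~\ref{thm-neg} follows.

\section{Conclusions}

For first-order recursive programs, finite and complete effect systems exist for all co-$BS$ policies. The typing rules need one more component than those for B\"uchi automata, namely the contexts of recursive calls. Their soundness rests on the preservation of Newton limits by the abstraction. For policies accepted by $\omega BS$-automata, such systems always exist if only one kind of counter is used, and they can fail to exist with one counter of each kind.

We have not treated higher-order recursion. The proof of Lemma~\ref{lem-newton} replaces subtrees that produce factors of the trace, and we do not claim that it extends to procedures with functional arguments.

\appendix
\section{Examples}

In both examples $\A$ has one state and no final state. We leave implicit the plain profiles and the counter that every transition resets.

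\begin{example}\label{ex-one}
Let $\A$ have an $S$-counter that is incremented by $a$ and reset by $d$. The policy forbids the distances between consecutive $d$s to tend to infinity. Consider
\[ g=o(a)\ ?\ (o(a)\,;g),\qquad f=g\,;o(d)\,;f . \]
The profile $\pi$ of the transition on $a$ satisfies $\pi\pi=\pi$. With the ordinary side condition $U'\subseteq U$, we could assign $\{\pi\}$ to the terminating traces of $g$. No mark $\infty$ would reach the effect of $f$, and that effect would be admissible. But $f$ has the violating trace $ad\,a^2d\,a^3d\cdots$.

In our rule, the recursive call of $g$ has the context $(a,\epsilon)$, whose profile is iterable. The side condition forces $\pi^\sharp$ into the effect of $g$. This puts the state of $\A$ into $\mathit{Loop}$ for $f$, and $f$ is correctly rejected.
\end{example}

\begin{example}
Let $\A$ have a $B$-counter incremented by $a$ and an $S$-counter incremented by $c$. Both are reset by $d$, and both ignore $x$. The policy says that the number of $c$s per round may tend to infinity only if the number of $a$s per round is unbounded. Consider
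\[ g=(o(a)\,;g\,;o(c))\ ?\ o(x),\qquad f=g\,;o(d)\,;f . \]
The recursive call of $g$ has the context $(a,c)$. Its profile is not iterable, because the left component increments a $B$-counter without resetting it. Hence no mark $\infty$ appears, the sets $\mathit{Loop}$ are empty, and $f$ has an admissible effect.

No B\"uchi type system can certify this, even for a stronger policy. Suppose that an $\omega$-regular language contains all traces of $f$. Choose $n\geq1$ such that $c^n$ and $c^{2n}$ are equivalent in the congruence of a B\"uchi automaton for it. The language contains $(a^nxc^nd)^\omega$, and hence also the violating word $a^nxc^nd\,a^nxc^{2n}d\,a^nxc^{3n}d\cdots$.
\end{example}

\section{Proofs}\label{app-proofs}

\begin{proof}[of Theorem~\ref{thm-exact}]
(a) The two axioms and the rule for choice follow from the definitions. A terminating $D$-execution of $e_1\,;e_2$ is one of $e_1$ followed by one of $e_2$, and a selected call lies in one of the two. An initial part of an execution, or an infinite execution, either stays within $e_1$, or completes $e_1$ and continues in $e_2$. These cases give the three components of the rule for sequencing.

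(b) Let $D=\dom\,\eta$. A $D$-execution of $f$ decomposes into nested activations of $f$. Each activation is a $(D\cup\{f\})$-execution of $e_f$, or an initial part of one, with a child activation for each letter $f$ that it outputs. Conversely, such pieces can be assembled independently.

Terminating executions correspond to finite trees of terminating activations. This gives the system described before \eqref{eq-single}. It also gives $U'=U$ and $K[U]\subseteq U$, and hence $K^*[U']\subseteq U$.

Select a call to $g\in D$ in a terminating execution. The activations containing it form a finite chain, and the subtrees off this chain contribute words of $U$. The innermost activation thus contributes a context from the coefficient $K_g$ of $C$, and each of the others contributes a context from $K$. So $K^g_\eta(f)=K^*\circ K_g$. Considering only the output before the call gives $A^g_\eta(f)=A^*\cdot A_g$ in the same way.

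In an infinite execution, the activations that never return form a nonempty chain. Each member that has a successor contributes a word of $A$ before calling it. An infinite chain thus gives a word of $A^\omega$. In a finite chain, the last member is an infinite $(D\cup\{f\})$-execution of $e_f$ all of whose calls to $f$ return, and it contributes a word from the constant term $B$ of $V$. Every such choice of words arises from an execution, so $B_\eta(f)=A^\omega\cup A^*\cdot B$.

(c) Use induction on the number of procedures outside $\dom\,\eta$ and, within it, on $e$, applying (a) and (b). \qed
\end{proof}

\begin{proof}[of the first four lines of Table~\ref{tab}]
The law for $\emptyset$ is trivial, as is the union law for $\alpha_\lo$. If a profile, or a pair of profiles, has witnesses with a fixed bound in $Y\cup Y'$ at all levels, then one of $Y,Y'$ has witnesses at infinitely many levels, and hence at all levels. This gives the other union laws.

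Each of the five finitary products concatenates at most three runs in each component. For $\supseteq$, concatenate witnesses for the factors at level $s$. If the product of their profiles is defined, the concatenation satisfies it at level $s$. Its $B$-blocks are bounded by the sum of the bounds for the factors.

For $\subseteq$, take a $b$-bounded witness at level $3s$ and cut it into its factors. Each factor $\sigma$ is $b$-bounded and satisfies $\pr_s(\sigma)$ at level $s$. A glued block of size at least $3s$ has a part of size at least $s$. So the product of these profiles is defined and lies above the given profile. The same tuple of profiles occurs for infinitely many $s$, and its members therefore belong to the abstractions of the factors.

Finally, adding or removing a finite prefix of a run does not affect acceptance, because it changes only finitely many blocks. Hence a word $uv$ with $u$ finite is accepted from $p$ exactly when some run on $u$ leads from $p$ to a state from which $v$ is accepted. This is the law for $U\cdot V$. \qed
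\end{proof}

\end{document}
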